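\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Dedekind zeta functions of large discriminant]{Hybrid moments of Dedekind zeta functions of large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heap evaluated the second moment of the product over zeros in the hybrid formula for the Dedekind zeta function of a fixed quadratic field. We evaluate it at height $T$ uniformly for all quadratic fields with $|d_\K|\le T^{1600/1649-\delta}$, and prove the splitting conjecture for the second moment in this range. Even the mean square of the zeta function itself was previously known only for $|d_\K|\le T^{25/48-\delta}$. Our exponent $0.970\ldots$ is unconditional, and becomes $1$ under either Selberg's eigenvalue conjecture or the Ramanujan conjecture. We also compute all real moments of the product over primes for number fields which need not be Galois.
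\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a number field $\K$ of degree $n$ and discriminant $d_\K$, put $q=|d_\K|$ and
\[
I_k(T)=\frac1T\int_T^{2T}|\zeta_\K(\tfrac12+it)|^{2k}dt .
\]
Motohashi \cite{Mot} found the asymptotic behaviour of $I_1(T)$ for a fixed quadratic field. Heap \cite{H1} studied these moments through the hybrid model of Gonek, Hughes and Keating \cite{GHK}. The model involves the products
\begin{align*}
P_\K(s,X)&=\exp\Big(\sum_{\mathfrak N(\mathfrak p)^m\le X}\frac{1}{m\mathfrak N(\mathfrak p)^{ms}}\Big),\\
Z_\K(s,X)&=\exp\Big(-\sum_\rho U((s-\rho)\log X)\Big).
\end{align*}
Here $\rho$ runs over the non-trivial zeros and $U(z)=\int_0^1u_0(y)E_1((1-y/X)z)\,dy$, where $E_1$ is the exponential integral and $u_0$ is a fixed smooth probability density supported in $[0,1]$. By \cite[Theorem 1]{H1},
\begin{equation}\label{hybrid}
\zeta_\K(\tfrac12+it)=(1+o(1))P_\K(\tfrac12+it,X)Z_\K(\tfrac12+it,X)
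\end{equation}
when $t\asymp T$ and $X\to\infty$ with $X\le\log^3T$. This is uniform over fields of a given degree. Indeed, the errors in its proof come only from the pole, the trivial zeros and the prime powers in $[X^{1-1/X},X]$, and all of these are controlled by $n$.

Suppose that $\K$ is fixed and $X\ll(\log T)^{2-\epsilon}$. Heap evaluated the moments of $P_\K$ for Galois $\K$ \cite[Theorem 2]{H1}. For quadratic $\K$ he proved \cite[Theorem 3]{H1} that
\begin{equation}\label{heap}
\frac1T\int_T^{2T}|Z_\K(\tfrac12+it,X)|^2dt\sim\frac{\log T\cdot\log qT}{(e^\gamma\log X)^2}.
\end{equation}
This gives the case $k=1$ of the splitting conjecture, according to which $I_k(T)$ is asymptotic to the product of the corresponding moments of $P_\K$ and $Z_\K$. The factor $\log qT$ is the one predicted by random matrix theory, but it cannot be distinguished from $\log T$ until $q$ is as large as a power of $T$. Our purpose is to treat such fields.

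For $\K=\mathbb Q$, the unconditional range of $X$ was extended to $c(\log T\log\log T)^2$ in \cite{H3}. For fixed fields there are now sharp bounds for other moments, see for instance \cite{DKM}. Results uniform in $q$ concern the smoothed mean square of $\zeta_\K$ itself, with $\K$ quadratic. Writing $\theta=7/64$, Topacogullari \cite{Top} obtained the error term $q^{5/4-3\theta/2}T^{1/2+\theta+\epsilon}$. Grimmelt and Merikoski \cite{GM} obtained $q^{3/4}T^{1/2+\theta+\epsilon}$ for squarefree $q$. These give asymptotic formulae for $q\le T^{50/139-\delta}$ and $q\le T^{25/48-\delta}$ respectively. The second exponent would be $2/3$ if $\theta=0$.

We begin, in section \ref{arith sec}, by removing the Galois hypothesis from the moments of $P_\K$. Let $\alpha_k(m)$ denote the Dirichlet coefficients of $\zeta_\K(s)^k$.

\begin{thm}\label{P thm}
Fix $n\ge1$ and $k\in\R$. There is $c>0$ such that if $X,T\to\infty$ with $X\le c(\log T\log\log T)^2$, then uniformly over all number fields of degree $n$,
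\begin{equation}\label{P asymp}
\frac1T\int_T^{2T}|P_\K(\tfrac12+it,X)|^{2k}dt\sim\prod_{p\le X}\sum_{j\ge0}\frac{\alpha_k(p^j)^2}{p^j}.
\end{equation}
If $\K$ is fixed and $\K\otimes_{\mathbb Q}\K$ is a product of $r$ fields, this is asymptotic to
\[
(e^\gamma\log X)^{rk^2}\prod_p\Big(1-\frac1p\Big)^{rk^2}\sum_{j\ge0}\frac{\alpha_k(p^j)^2}{p^j}.
\]
\end{thm}

Now let $\K$ be quadratic, with Kronecker character $\chi$. Let $\theta,\theta'\in[0,7/64]$ be such that the non-zero Laplace eigenvalues for every $\Gamma_0(N)$ are at least $1/4-\theta^2$, and the Hecke eigenvalues of Maass cusp forms of level one satisfy $|\lambda(m)|\le d(m)m^{\theta'}$. Set
\[
\kappa=\frac{1-2\theta}{1-2\theta+2\theta\theta'}.
\]
Kim and Sarnak \cite{KS} allow $\theta=\theta'=7/64$, which gives
\[
\kappa=\frac{1600}{1649}=0.970\ldots .
\]
If either exponent can be taken to be zero then $\kappa=1$. Put $\lambda_0=(L'/L)(1,\chi)$ and $\lambda_1=(L'/L)'(1,\chi)$, and define
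\begin{align*}
Q_\K(T)&=(\log T+2\lambda_0)(\log qT+2\lambda_0)+2\lambda_1,\\
C_\K(X)&=\prod_{p>X}\Big(1-\frac{\chi(p)}p\Big)^{-2}\prod_{p\mid q,\ p>X}\Big(1-\frac1p\Big).
\end{align*}
Our main result, proved in section \ref{Z sec}, is the following.

\begin{thm}\label{Z thm}
Fix $\delta>0$. There is $c>0$ such that if $X,T\to\infty$ with $X\le c(\log T\log\log T)^2$, then uniformly over all quadratic fields with $q\le T^{\kappa-\delta}$,
\begin{equation}\label{Z asymp}
\frac1T\int_T^{2T}|Z_\K(\tfrac12+it,X)|^2dt\sim C_\K(X)\frac{Q_\K(T)}{(e^\gamma\log X)^2}.
\end{equation}
In the same range the splitting conjecture holds uniformly for $k=1$, and
\begin{equation}\label{I asymp}
I_1(T)\sim\frac6{\pi^2}L(1,\chi)^2\prod_{p\mid q}\Big(1+\frac1p\Big)^{-1}Q_\K(T).
\end{equation}
\end{thm}

For a fixed field, $C_\K(X)\to1$ and we recover \eqref{heap} in a longer range of $X$. The recent preprint \cite{OAI} shows that no Dirichlet $L$-function vanishes in $\Re s>7/8$. We use that result only for the following simplification.

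\begin{cor}\label{cor}
In Theorem \ref{Z thm} one may replace $Q_\K(T)$ by $\log T\cdot\log qT$.
\end{cor}

The factor $C_\K(X)$ records any bias of $\chi$ on the primes beyond $X$. Under the generalised Riemann hypothesis, for which see \cite{Liu}, one has $\sum_{p>X}\chi(p)/p\ll X^{-1/2}\log qX$. Then $C_\K(X)\to1$ once $X/\log^2T\to\infty$, and for such $X$ formula \eqref{heap} holds as it stands for all $q\le T^{\kappa-\delta}$.

Theorem \ref{Z thm} rests on a twisted moment. For positive integers $h_1,h_2$ and $\Re u,\Re v>0$ let
\[
\mathcal D_{h_1,h_2}(u,v)=\sum_{h_1am=h_2bn}\frac{\chi(mn)}{(ab)^{1/2+u}(mn)^{1/2+v}}.
\]
The function $uv\mathcal D_{h_1,h_2}(u,v)$ continues holomorphically to a neighbourhood of the origin. We write $[uv]$ for the operation of taking the Taylor coefficient of $uv$.

\begin{thm}\label{twist thm}
Let $w$ be a fixed real smooth function supported in $[1/2,4]$. Let $h=h_1h_2$, and suppose that $q,h\le T$ and that $q$ has an odd prime factor not dividing $h$. Then
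\begin{multline*}
\int_\R|\zeta_\K(\tfrac12+it)|^2\Big(\frac{h_1}{h_2}\Big)^{it}w\Big(\frac tT\Big)dt\\
=\int_\R[uv]\Big\{4uv\Big(\frac t{2\pi}\Big)^u\Big(\frac{qt}{2\pi}\Big)^v\mathcal D_{h_1,h_2}(u,v)\Big\}w\Big(\frac tT\Big)dt\\
+O_{\epsilon,w}\big(h^2q^{1/2-\theta+\theta\theta'}T^{1/2+\theta+\epsilon}\big).
\end{multline*}
\end{thm}

The proof is in section \ref{twist sec}. As in \cite{GM}, we write the off-diagonal terms using Poincar\'e series on $\mathrm{SL}_2(\R)$ and apply the Cauchy--Schwarz inequality with all the orbits carrying $\chi$ kept together. We also keep the whole sum over determinants inside the other vector, and this gives $(qT)^{1/2}$ for the tempered spectrum. The loss from exceptional eigenvalues is shared between the two vectors, a device which goes back to Deshouillers and Iwaniec \cite{DI} and is developed in \cite{GM2,Pas}. One vector is handled by Hasse's bound. For the other we count solutions of $ad-qbc=ss'$ by regarding $qbc$, rather than $ss'$, as the determinant. This is a counting version of spectral reciprocity for the fourth moment of automorphic $L$-functions, for which see \cite{BK}.

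We detect no cancellation between different automorphic forms, so $q\le T^{1-\delta}$ is the limit of the method. We fall just short of this limit unconditionally. The conjectures of \cite{H1} on $Z_\K$ for other $k$, or for fields of higher degree, are not addressed here.

\section{Moments of the arithmetic factor}\label{arith sec}

Let $z(p)$ be independent random variables, uniform on the unit circle, and extend $z$ completely multiplicatively. For $A(t)=\sum c_mm^{-1/2-it}$ put
\[
A(z)=\sum c_mz(m)m^{-1/2},\qquad\|A\|_*=\sum|c_m|m^{-1/2}.
\]
We have $P_\K(\frac12+it,X)=e^{D(t)}$, where $D=\sum_{p\le X}D_p$ and
\[
D_p(t)=\sum_{p^j\le X}b(p^j)p^{-j(1/2+it)},\qquad0\le b(p^j)\le n/j.
\]
Let $D_p^*$ be the same series over all $j\ge1$, which is the logarithm of the Euler factor at $p$. For $p\le X$,
\begin{equation}\label{tail}
D_p^*(z)-D_p(z)\ll\min(p^{-1},X^{-1/2}).
\end{equation}
We truncate the exponential series, much as in \cite{H3}.

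\begin{lem}\label{poly lem}
Fix $n$, $k$ and $\eta\in(0,1/2)$. If $c$ is small enough and $2\le X\le c(\log T\log\log T)^2$, then for large $T$ there are Dirichlet polynomials $A$ and $B$, both polynomials in $D$, with the following properties.
\begin{enumerate}
\item[(i)] Their lengths, and $\|A\|_*$ and $\|B\|_*$, are at most $T^\eta$. The coefficients of $A$ are bounded by $d_{n|k|}(m)$.
\item[(ii)] Uniformly in $t$, we have $|e^{kD(t)}|^2=(1+o(1))|A(t)|^2+O(|B(t)|^2)$.
\item[(iii)] $\E|B(z)|^4\ll T^{-\eta/2}$ and $\E\big(|A(z)|^2-|e^{kD(z)}|^2\big)^2\ll e^{-\sqrt{\log T}}$.
\end{enumerate}
The same holds if one of the $D_p$ is omitted from $D$.
\end{lem}

\begin{proof}
Put $\eta_1=\eta/30$. By Chebyshev's bound, $\|kD\|_*\le\eta_1\log T$ when $c$ is small. Take
\[
j=\Big\lfloor\frac{\eta\log T}{3\log\log T}\Big\rfloor,\qquad A=\sum_{i\le j}\frac{(kD)^i}{i!},\qquad B=T^{\eta_1}\Big(\frac{10kD}j\Big)^j.
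\]
Then $X^j\le T^\eta$, $\|A\|_*\le T^{\eta_1}$ and $\|B\|_*\le T^{\eta_1+o(1)}$. The coefficients of $A$ are majorised by those of $\zeta(s)^{n|k|}$. This gives (i).

We always have $|A-e^{kD}|\le2^{-j}e^{2|kD|}$, and this is $o(|e^{kD}|)$ when $|kD|\le j/10$. When $|kD|>j/10$, both $|A|$ and $|e^{kD}|$ are at most $T^{\eta_1}\le|B|$. This gives (ii).

Higher prime powers contribute $O(\log\log T)$ to $D$, and $\E|\sum a_pz(p)|^{2m}\le m!(\sum|a_p|^2)^m$. Hence
\[
\E|B|^4\le T^{4\eta_1}\big(C(\log\log T)^2/j\big)^{2j}=T^{4\eta_1-2\eta/3+o(1)}.
\]
Finally, the second expectation in (iii) is $\ll4^{-j}\E e^{6|kD|}$. We have $e^{|y|}\le\sum_{\omega^4=1}e^{2\Re\omega y}$, and $\E e^{C\Re\omega D_p}=1+O_C(1/p)$. So $\E e^{6|kD|}\ll(\log X)^{O(1)}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P thm}]
By Lemma \ref{poly lem} and the mean value theorem of \cite{MV}, the left side of \eqref{P asymp} is
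\[
(1+o(1))\prod_{p\le X}\E|e^{kD_p(z)}|^2+o(1).
\]
The difference in \eqref{tail} has mean zero, and $e^{kD_p}=1+O(p^{-1/2})$. Therefore
\[
\E|e^{kD_p}|^2=\E|e^{kD_p^*}|^2+O\big(p^{-1/2}\min(p^{-1},X^{-1/2})\big).
\]
These errors sum to $O(X^{-1/4})$. Since $\E|e^{kD_p^*}|^2=\sum_j\alpha_k(p^j)^2p^{-j}\ge1$, we obtain \eqref{P asymp}.

Now $\alpha_k(p)=k\alpha_1(p)$, and $\alpha_1(p)$ counts the homomorphisms $\mathcal O_\K\to\mathbb F_p$. So for all but finitely many $p$, the square $\alpha_1(p)^2$ is the total number of ideals of norm $p$ in the $r$ factors of $\K\otimes\K$. By the prime ideal theorem, $\sum_p(\alpha_1(p)^2-r)/p$ converges. The second assertion follows from Mertens' theorem.
\end{proof}

\section{The exceptional spectrum}\label{spec sec}

The following conventions apply in sections \ref{spec sec}--\ref{twist sec}. All size parameters lie between $T^{-O(1)}$ and $T^{O(1)}$, and $\epsilon>0$ is arbitrarily small. We write $A\lle B$ for $|A|\ll_\epsilon T^{O(\epsilon)}B$. A quantity is \emph{negligible} if it is $O(T^{-C})$ for every $C$. A smooth function is \emph{flat} at scales $(X_1,\dots,X_m)$ if each derivative $\partial^{\mathbf j}$ is $\ll_{\mathbf j}T^{O(\epsilon)(1+|\mathbf j|)}\prod X_i^{-j_i}$.

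Suppose a flat function is supported on $x_1\asymp X_1$. By Mellin inversion it is, up to a negligible error, an integral of mass $\lle1$ of products of a flat function of $x_1\asymp X_1$ and a flat function of the other variables. We call this \emph{separating} $x_1$.

Put $G=\mathrm{SL}_2(\R)$ and $\Gamma=\mathrm{SL}_2(\Z)$. For a matrix of positive determinant let $\tilde M=M/\sqrt{\det M}$. For $\xi,\eta>0$ with $\xi\eta\le1$ let
\[
E_1=\sm00\eta0,\qquad E_2=\sm100{-1},\qquad E_3=\sm0\xi00,
\]
and let $\Omega(\xi,\eta)=\{e^{u_1E_1}e^{u_2E_2}e^{u_3E_3}:0\le u_i\le1\}$. In these coordinates Haar measure is $\asymp\xi\eta\,du_1du_2du_3$.

\begin{lem}\label{smooth lem}
Let $\Omega_i=\Omega(\xi_i,\eta_i)$ for $i=1,2$. Any $\psi\in C_c^\infty(G)$ is a sum of $64$ functions of the form
\[
g\mapsto\iint\psi^*(g_1^{-1}gg_2)\phi_1(g_1)\phi_2(g_2)\,dg_1dg_2.
\]
Here $\phi_i$ is real, supported on $\Omega_i$ and $\ll(\xi_i\eta_i)^{-1}$. The function $\psi^*$ is obtained from $\psi$ by at most three derivatives on the left along the $E_j$ belonging to $\Omega_1$, and at most three on the right along those belonging to $\Omega_2$.
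\end{lem}

\begin{proof}
Apply $F(0)=\int_0^1(F(u)+(u-1)F'(u))\,du$ to $F(u)=\psi(ge^{uE_1})$. Repeat with $E_2$ and $E_3$ for the resulting functions. Then do the same on the left with $e^{-uE_j}$.
\end{proof}

Let $\pi$ be the right regular representation of $G$ on $L^2(\Gamma_0(N)\backslash G)$. For $R\ge1$, let $\mathcal F(R)$ consist of the restrictions to $G$ of functions on $M_2(\R)$ which are supported on $\|g\|\ll R$ and flat at scale $R$ in each entry. Call a vector $V$ \emph{$(R,\mathcal B)$-bounded} if $\|V\|^2\lle\mathcal B$ and
\[
\langle\pi(K)V,V\rangle\lle R\mathcal B\qquad\text{for all }K\in\mathcal F(R)\text{ with }\int_GK=0.
\]

\begin{lem}\label{spec lem}
Let $V$ be $(R_1,\mathcal B_1)$-bounded and orthogonal to the constants, and let $W$ be $(R_2,\mathcal B_2)$-bounded. Then for $f\in\mathcal F(R_0)$,
\[
\langle\pi(f)W,V\rangle\lle R_0\Big(1+\frac{R_0^2}{R_1R_2}\Big)^\theta(\mathcal B_1\mathcal B_2)^{1/2}.
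\]
\end{lem}

\begin{proof}
The complement of the constants is the sum of a tempered representation and finitely many complementary series $\pi_\sigma$, with $0<\sigma\le\theta$. Write $V_m$ for the component of $V$ of weight $2m$ under $\mathrm{SO}(2)$, and $V_m^\sigma$ for its $\pi_\sigma$-isotypic part.

We realise $\pi_\sigma$ on the even functions on $\R^2\setminus\{0\}$ homogeneous of degree $-1-2\sigma$. The weight vectors are
\[
e_m(x_1,x_2)=(x_1^2+x_2^2)^{-1/2-\sigma}\Big(\frac{x_1+ix_2}{x_1-ix_2}\Big)^m.
\]
Unit vectors of weights $2m,2m'$ in $\pi_\sigma$ have matrix coefficient
\begin{equation}\label{decay}
\ll(1+|m|+|m'|)\|g\|^{2\sigma-1+\epsilon}.
\end{equation}
This standard bound follows from $|e_m|=e_0$, the decay of the spherical function, and the fact that the unitary norms of $e_m,e_{m'}$ differ by a factor $\ll(1+|m|+|m'|)^\sigma$. For tempered representations \eqref{decay} holds with $\sigma=0$ by \cite{CHH}.

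Integration by parts over $\mathrm{SO}(2)$ shows that the terms $\langle\pi(f)W_m,V_{m'}\rangle$ may be discarded unless $m,m'\lle1$. By \eqref{decay}, each remaining term is
\[
\lle R_0\|V\|\|W\|+R_0\sum_{\sigma>\epsilon}R_0^{2\sigma}\|V_{m'}^\sigma\|\|W_m^\sigma\|.
\]
We have $R_0^{2\sigma}\le(1+R_0^2/(R_1R_2))^\theta(R_1R_2)^\sigma$. By Cauchy--Schwarz it is therefore enough to show that any $(R,\mathcal B)$-bounded vector $V$ satisfies
\begin{equation}\label{density}
\sum_{\sigma>\epsilon}R^{2\sigma}\|V_m^\sigma\|^2\lle\mathcal B\qquad(m\lle1).
\end{equation}
We may assume $R\ge C_\epsilon(1+|m|)$ with $C_\epsilon$ large, since otherwise $R\lle1$.

The normalised diagonal matrix coefficient of $e_m$ at $\mathrm{diag}(y,y^{-1})$, $y\ge1$, is
\begin{multline*}
\frac1\pi\int_0^\pi e_m(y\cos\varphi,y^{-1}\sin\varphi)e^{-2im\varphi}d\varphi\\
=\frac{y^{2\sigma-1}}\pi\int_\R e_m(x,1)\Big(1+\frac{x^2}{y^4}\Big)^{\sigma-1/2}\Big(\frac{x-iy^2}{x+iy^2}\Big)^mdx.
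\end{multline*}
The product of the last two factors is $(-1)^m+O(\min(1,(1+|m|)|x|y^{-2}))$. By Cauchy's beta integral, the coefficient equals
\begin{equation}\label{coeff}
y^{2\sigma-1}\bigg(\frac{2^{1-2\sigma}\Gamma(2\sigma)}{\Gamma(\frac12+\sigma+m)\Gamma(\frac12+\sigma-m)}+O_\epsilon\Big(\Big(\frac{1+|m|}{y^2}\Big)^{2\sigma}\Big)\bigg).
\end{equation}
The gamma quotient has sign $(-1)^m$ and size $\asymp_\epsilon(1+|m|)^{-2\sigma}$. So for $y\asymp R$ the relative error in \eqref{coeff} is as small as we wish.

For $g=\sm abcd$ put $\tau(g)=a+d+i(b-c)$, so that $|\tau|^2=\|g\|^2+2$. Fix a non-zero smooth $\beta\ge0$ supported in $[1,2]$, and let
\[
K(g)=(-1)^m(\bar\tau/|\tau|)^{2m}\beta'(|\tau|^2/R^2).
\]
Then $K\in\mathcal F(R)$. The radial part of Haar measure is proportional to $d|\tau|^2$, so $\int_GK=0$. The operator $\pi(K)$ kills the constants and all weights other than $2m$. Since
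\[
\int\beta'(x)x^{\sigma-1/2}dx=(\tfrac12-\sigma)\int\beta(x)x^{\sigma-3/2}dx\gg1,
\]
formula \eqref{coeff} shows that $\pi(K)$ multiplies $V_m^\sigma$ by a scalar with real part $\gg_\epsilon R^{1+2\sigma}(1+|m|)^{-2\sigma}$ when $\sigma>\epsilon$. By \eqref{decay}, the rest of the spectrum contributes $\lle R\|V\|^2$ to $\langle\pi(K)V,V\rangle$. This proves \eqref{density}.
\end{proof}

\section{A determinant equation}\label{count sec}

\begin{prop}\label{count prop}
Let $L$ be a positive integer. Let $A_i,B_i,S_i>0$ satisfy
\[
A_1A_2=LB_1B_2,\qquad S_1,S_2\gg1,\qquad S_1S_2\lle L.
\]
Let $\Psi(a,d,b,c,s,s')\lle1$ be supported on
\[
a\ll A_1,\quad d\ll A_2,\quad b\ll B_1,\quad c\ll B_2,\quad s\asymp S_1,\quad s'\asymp S_2,
\]
and let $\Sigma$ be the sum of $\Psi$ over the integer solutions of $ad-Lbc=ss'$. Put
\begin{align*}
\Sigma_0&=S_1S_2\Big(1+B_1+B_2+\frac{A_1+A_2}L\Big),\\
\Delta&=\Big(1+\frac{B_1S_1}{A_1}\Big)\Big(1+\frac{B_1S_2}{A_2}\Big)\Big(1+\frac{B_2S_1}{A_2}\Big)\Big(1+\frac{B_2S_2}{A_1}\Big).
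\end{align*}
Then $\Sigma\lle\Sigma_0+S_1S_2B_1B_2$. Suppose further that $\Psi$ is flat at these scales, and that
\[
I(b,c)=\iiint\Psi\Big(a,\frac{Lbc+ss'}a,b,c,s,s'\Big)\frac{da\,ds\,ds'}{|a|}
\]
has integral zero over $\R^2$. Then
\begin{equation}\label{count}
\Sigma\lle\Sigma_0+L^{1/2+\theta'}B_1B_2\Delta^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Degenerate solutions.} By the divisor bound there are $\lle S_1S_2(1+B_1+B_2)$ solutions with $bc=0$. If $ad=0$ then $L\mid ss'$, and there are $\lle(1+A_1+A_2)S_1S_2/L$ solutions. In all other solutions, $b,c,s,s'$ determine $a,d$ in $\lle1$ ways. This gives the first bound. It also shows that the solutions with $L|bc|\ll S_1S_2$ contribute $\lle\Sigma_0$.

Insert smooth dyadic partitions $|b|\asymp B_1'\ge1$ and $|c|\asymp B_2'\ge1$. Keep only the pieces for which
\[
\ell_0:=LB_1'B_2'\ge CS_1S_2,
\]
with $C$ a large constant. The others contribute $\lle\Sigma_0$. On a retained piece $|ad|\asymp\ell_0$, and we localise further to $|a|\asymp A_1'$ and $|d|\asymp A_2':=\ell_0/A_1'$. There are $\lle1$ pieces, and they satisfy $A_i'\ll A_i$ and $B_i'\ll B_i$.

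We read the equation as $\det\sm as{s'}d=Lbc$. After fixing the signs of the variables and changing the signs of rows, we may assume $a,d,b,c>0$. We regard the weight as a function of $b$, $c$ and the normalised matrix, and separate $b$ and $c$. This leaves sums
\begin{equation}\label{piece}
\sum_{b\asymp B_1'}\sum_{c\asymp B_2'}\beta_1(b)\beta_2(c)\sum_{\det M=Lbc}\psi(\tilde M),
\end{equation}
where $\beta_i\lle1$ and $\psi$ is flat and supported at the scales $\ell_0^{-1/2}\sm{A_1'}{S_1}{S_2}{A_2'}$.

Put $\nu=S_1S_2/\ell_0\le1/C$, and apply Lemma \ref{smooth lem} with
\[
\Omega_1=\Omega(S_1/A_2',S_2/A_1'),\qquad\Omega_2=\Omega(S_1/A_1',S_2/A_2').
\]
The derivatives involved respect the scales of $\psi$, and its support has measure $\ll\nu$. Hence $\|\psi^*\|_1\lle\nu$. Let $\Phi_i(g)=\sum_{\gamma\in\Gamma}\phi_i(\gamma g)$, and let
\[
T_\ell\Phi(g)=\ell^{-1/2}\sum_{M\in\Gamma\backslash\{\det M=\ell\}}\Phi(\tilde Mg)
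\]
be the Hecke operators on $L^2(\Gamma\backslash G)$. By unfolding, the inner sum in \eqref{piece} is a sum of $64$ terms
\[
\sqrt\ell\,\langle T_\ell\pi(\psi^*)\Phi_2,\Phi_1\rangle,\qquad\ell=Lbc.
\]

\emph{The non-constant spectrum.} The $T_\ell$ are self-adjoint, commute with $\pi$, and satisfy $T_mT_{m'}=\sum_{e\mid(m,m')}T_{mm'/e^2}$. On the complement of the constants, $\|T_\ell\|\le d(\ell)\ell^{\theta'}$. Here the holomorphic forms are covered by Deligne's theorem.

Let $\Phi$ be either $\Phi_i$, coming from $\Omega=\Omega(\xi,\eta)$. We claim that for any $\beta(m)\lle1$,
\begin{equation}\label{hecke sum}
\Big\|\sum_{m\asymp B}\beta(m)T_m\Phi\Big\|^2\lle\nu^{-1}B(1+B\xi)(1+B\eta).
\end{equation}
Indeed, expanding and unfolding bounds the left side by
\[
\lle\nu^{-1}\sum_{e\ll B}\frac eB\sum_{m,m'\asymp B/e}\#\{M:\det M=mm',\ \tilde M\in\Omega\Omega^{-1}\}.
\]
The off-diagonal entries of $M$ are $O(B\xi)$ and $O(B\eta)$. Once they are chosen, the product of the diagonal entries is determined. It equals $mm'(1+O(\nu))\ne0$, so the divisor bound gives \eqref{hecke sum}.

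Write $b=b_0b_1$ and $c=c_0c_1$, with $b_0c_0\mid L^\infty$ and $(b_1c_1,L)=1$. Then
\[
T_{Lbc}=T_{Lb_0c_0}\sum_{e\mid(b_1,c_1)}\mu(e)T_{b_1/e}T_{c_1/e}.
\]
Let the sum over $b_1$ act on $\Phi_2$ and the sum over $c_1$ act on $\Phi_1$. By \eqref{hecke sum}, the non-constant spectrum contributes to \eqref{piece} an amount
\[
\lle\sqrt{\ell_0}\sum_{b_0,c_0\mid L^\infty}\sum_{e\ll B_1'}(Lb_0c_0)^{\theta'}\Big(\frac{B_1'B_2'\Delta'}{b_0c_0e^2}\Big)^{1/2}\lle L^{1/2+\theta'}B_1'B_2'\Delta'^{1/2}.
\]
Here $\Delta'$ is $\Delta$ formed with the primed parameters. Since
\[
\frac{\Delta'}\Delta\ll\Big(\frac{A_1A_2}{A_1'A_2'}\Big)^2=\Big(\frac{B_1B_2}{B_1'B_2'}\Big)^2,
\]
this is acceptable for \eqref{count}.

\emph{The constant function.} Summed over the $64$ terms, the constants contribute an absolute multiple of $\ell\sigma_{-1}(\ell)\int_G\psi$, where $\sigma_{-1}(\ell)=\sum_{m\mid\ell}1/m$. On reassembling the pieces we obtain an absolute multiple of
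\begin{equation}\label{const}
\sum_{b,c}\sigma_{-1}(L|bc|)\vartheta(b,c)I(b,c),
\end{equation}
where $\vartheta$ is the sum of the retained cutoffs. Everywhere we have
\[
I(b,c)\lle\iint_{s\asymp S_1,\ s'\asymp S_2}\log\Big(2+\frac{A_1A_2}{|Lbc+ss'|}\Big)ds\,ds'\lle S_1S_2,
\]
and on each retained piece $I/(S_1S_2)$ is flat at scales $(B_1',B_2')$.

With $m'=m/(m,L)$, the indicator function of $m\mid Lbc$ is
\[
\sum_{m_1m_2=m'}\sum_{e\mid m_2}\mu(e)\mathbf 1_{em_1\mid b}\mathbf 1_{m_2\mid c}.
\]
Its mean value $\varpi(m)$ is $\ll(m,L)m^{\epsilon-1}$. Insert this in \eqref{const} for all $m$ up to a large power of $T$, and compare each lattice sum with an integral. With $\mathfrak S=\sum_m\varpi(m)/m\lle1$, we find that \eqref{const} differs from $\mathfrak S\iint\vartheta I$ by $\lle\Sigma_0$.

By hypothesis, $\iint\vartheta I=-\iint(1-\vartheta)I$. The last integrand is supported where $|b|\le1$, $|c|\le1$ or $bc\lle1$. Within the support of $I$ this set has area $\lle1+B_1+B_2$. So \eqref{const} is $\lle\Sigma_0$, and \eqref{count} follows.
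\end{proof}

\section{The twisted second moment}\label{twist sec}

\subsection{The setup}
Let $\mathcal V(y)=\frac1{2\pi i}\int_{(1)}y^{-s}e^{s^2}ds/s$. For $t\asymp T$, the functional equation gives in the usual way
\[
|L(\tfrac12+it,\chi)|^2=2\sum_{m,n}\frac{\chi(mn)}{\sqrt{mn}}\Big(\frac mn\Big)^{it}\mathcal V\Big(\frac{2\pi mn}{qt}\Big)+O\big(q^{1/2}T^{-1/2+\epsilon}\big).
\]
The error comes from replacing the ratio of gamma factors by $(t/2\pi)^s$ on a line just to the right of $\Re s=1/2$. The same formula holds for $\zeta$, with $q=1$. Since $q\le T$, both $\zeta$ and $L$ have mean square $\lle1$ over $t\asymp T$. Hence, with an error $\lle(qT)^{1/2}$, the integral in Theorem \ref{twist thm} is
\begin{equation}\label{expanded}
4\sum_{a,b,m,n}\frac{\chi(mn)}{\sqrt{abmn}}\int_\R\Big(\frac{h_1am}{h_2bn}\Big)^{it}\mathcal V\Big(\frac{2\pi ab}t\Big)\mathcal V\Big(\frac{2\pi mn}{qt}\Big)w\Big(\frac tT\Big)dt.
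\end{equation}

\subsection{Evaluating the diagonal}
For $\Re u,\Re v>-1/2$ define
\[
\mathcal E_p(u,v)=\prod_\pm\Big(1-\frac{z(p)^{\pm1}}{p^{1/2+u}}\Big)^{-1}\Big(1-\frac{\chi(p)z(p)^{\pm1}}{p^{1/2+v}}\Big)^{-1}.
\]
By orthogonality,
\begin{equation}\label{euler}
\mathcal D_{h_1,h_2}(u,v)=\prod_p\E\big(z(p)^{\mathrm{ord}_p(h_2/h_1)}\mathcal E_p(u,v)\big).
\end{equation}
Ramanujan's identity gives, one Euler factor at a time,
\begin{equation}\label{D11}
\mathcal D_{1,1}(u,v)=\frac{\zeta(1+2u)L(1+2v,\chi^2)L(1+u+v,\chi)^2}{L(2+2u+2v,\chi^2)}.
\end{equation}
Moreover $\mathcal D_{h_1,h_2}/\mathcal D_{1,1}$ is holomorphic and $\lle1$ for $\Re u,\Re v\ge-1/2+\epsilon$.

The terms of \eqref{expanded} with $h_1am=h_2bn$ give the integral against $w(t/T)$ of
\[
\frac4{(2\pi i)^2}\int_{(\epsilon)}\int_{(\epsilon)}\Big(\frac t{2\pi}\Big)^u\Big(\frac{qt}{2\pi}\Big)^v\mathcal D_{h_1,h_2}(u,v)e^{u^2+v^2}\frac{du\,dv}{uv}.
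\]
Move $v$ to $\Re v=-1/2+\epsilon$. In the residue at $v=0$, move $u$ to $\Re u=-1/2+\epsilon$. By the convexity bound for $L(s,\chi)$, the shifted integrals are $\lle(q/T)^{1/2}$. The residue at the origin is the main term of Theorem \ref{twist thm}.

\subsection{Estimating the off-diagonal}
By interchanging $h_1,h_2$ and conjugating, it suffices to treat $h_1am>h_2bn$. Write $(h_2n,h_1m)=l(y_1,y_2)$ with $y_1,y_2$ coprime, and put
\[
M=\begin{pmatrix}a&y_1\\b&y_2\end{pmatrix},\qquad r=\det M>0.
\]
Let $\mathcal M$ be the set of integer matrices with positive determinant and primitive second column, and denote that column by $y(M)$.

Fix $l$. Define $F(y)=\chi(l^2y_1y_2/h)$ if $h_2\mid ly_1$ and $h_1\mid ly_2$, and $F(y)=0$ otherwise. Since $\chi$ is quadratic, $F$ is a function on
\[
\PP=\PP^1(\Z/N\Z),\qquad N=qh.
\]
Let $q_1>1$ be the product of the odd primes dividing $q$ but not $h$. Then $N=q_1N_0$ with $(q_1,N_0)=1$ and $N_0\le8h^2$, and
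\begin{equation}\label{F}
F(y)=\Big(\frac{y_1y_2}{q_1}\Big)F_0(y),
\end{equation}
where $F_0$ is a function on $\PP^1(\Z/N_0\Z)$ bounded by $1$. It follows that
\begin{equation}\label{unip}
\sum_{x\bmod N}F(y_1+xy_2,y_2)=\sum_{x\bmod N}F(y_1,y_2+xy_1)=0.
\end{equation}
In particular $F$ has mean zero.

Localise the entries of $M$ dyadically, and also $r\asymp H$. A piece is negligible unless $ab\lle T$, $mn\lle qT$ and, by partial integration in $t$, $H/(by_1)\lle1/T$. In the remaining pieces $ay_2\asymp by_1$. So there are $Y,J,R_0$ such that every entry of
\[
g=\alpha^{-1}\tilde M\beta,\qquad\alpha=\sm{Y^{1/2}}00{Y^{-1/2}},\quad\beta=\sm{J^{1/2}}00{J^{-1/2}},
\]
is $\asymp R_0$. We have $by_1\asymp R_0^2H$, $ab\asymp R_0^2H/J$ and $y_1y_2\asymp R_0^2HJ$. Hence
\begin{equation}\label{ranges}
T\lle R_0^2,\qquad H\lle J,\qquad HJ\lle N.
\end{equation}
The oscillating factor in \eqref{expanded} is $(1+1/(g_{12}g_{21}))^{it}$, which is flat at scale $R_0$. After separating $r$, the piece is therefore an integral of mass $\lle1$ of expressions
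\begin{equation}\label{S}
\frac{h^{1/2}T}{lHR_0^2}\,S,\qquad S=\sum_{M\in\mathcal M}F(y(M))\,\omega(\det M)f(\alpha^{-1}\tilde M\beta).
\end{equation}
Here $f\in\mathcal F(R_0)$ is supported where all entries are $\asymp R_0$, and $\omega$ is flat and supported on $r\asymp H$. We shall prove that
\begin{equation}\label{S bound}
S\lle h^{3/2}q^{1/2}HR_0\big(1+R_0^2/q^{1-\theta'}\big)^\theta.
\end{equation}
On inserting this in \eqref{S}, using $T\lle R_0^2$ and summing over $l$ and the pieces, the off-diagonal is $\lle h^2(qT)^{1/2}(T/q^{1-\theta'})^\theta$. This is the error term of Theorem \ref{twist thm}.

Replacing $M$ by $\sm1x01M$ replaces $g$ by $\sm1{x/Y}01g$, so the weight in $S$ is flat in $x$ at scale $Y$. By Poisson summation and \eqref{unip}, $S$ is negligible unless $Y\lle N$. Using lower triangular matrices in the same way, we may assume
\begin{equation}\label{skew}
Y+Y^{-1}\lle N.
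\end{equation}

Apply Lemma \ref{smooth lem} to $f$ with $\xi_i=\eta_i=1$, so that $f^*\in\mathcal F(R_0)$. The group $\Gamma$ acts transitively on $\PP$, and so $L^2(\Gamma\backslash(\PP\times G))\cong L^2(\Gamma_0(N)\backslash G)$. In this space define
\begin{align*}
V(y,g)&=\sum_{\gamma\in\Gamma}F(\gamma y)\phi_1(\alpha^{-1}\gamma g),\\
W(y,g)&=\sum_{M\in\mathcal M,\ y(M)=y\text{ in }\PP}\omega(\det M)\phi_2\big((\tilde M\beta)^{-1}g\big).
\end{align*}
By unfolding, $S$ is a sum of $64$ terms $\langle\pi(f^*)W,V\rangle$. Also $V$ is orthogonal to the constants. Thus \eqref{S bound} follows from Lemma \ref{spec lem} and the next two lemmas.

In both proofs, for $K\in\mathcal F(R)$ of integral zero we put
\[
K_i(g)=\iint K(g_1^{-1}gg_2)\phi_i(g_1)\phi_i(g_2)\,dg_1dg_2.
\]
This again lies in $\mathcal F(R)$ and has integral zero. The formulae below also give $\|V\|^2$ and $\|W\|^2$ if $K_i(g)$ is replaced by $\int\phi_i(g_1)\phi_i(g^{-1}g_1)\,dg_1$, which is bounded and has bounded support. We call this the case $R=1$.

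\begin{lem}\label{V lem}
The vector $V$ is $(q^{1/2},h^3q)$-bounded.
\end{lem}

\begin{proof}
Unfolding gives
\[
\langle\pi(K)V,V\rangle=\sum_{\gamma\in\Gamma}K_1(\alpha^{-1}\gamma^{-1}\alpha)\sum_{y\in\PP}F(y)F(\gamma y).
\]
Here $\gamma=\sm abcd$ satisfies $a,d\ll R$, $b\ll RY$ and $c\ll R/Y$. By \eqref{F}, the inner sum is $\lle N_0\prod_{p\mid q_1}|C_p|$, where
\[
C_p=\sum_{y\in\PP^1(\mathbb F_p)}\Big(\frac{y_1y_2(ay_1+by_2)(cy_1+dy_2)}p\Big).
\]
If $p\nmid abcd$, the quartic has distinct roots and $|C_p|\le2\sqrt p$ by Hasse's theorem. If $p$ divides exactly one entry, the quartic has one double and two simple roots, and $|C_p|\le1$. Otherwise $p\mid(b,c)$ or $p\mid(a,d)$, and $|C_p|\le p$.

If $bc=0$ then $a=d=\pm1$ and $\prod|C_p|\le(b+c,q_1)$. If $ad=0$ then $bc=-1$ and $\prod|C_p|\le(a+d,q_1)$. By \eqref{skew}, these terms contribute
\[
\lle N_0\big(q_1+R(Y+Y^{-1})\big)\lle RN_0N.
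\]
Each other value of $m=bc\ll R^2$ comes from $\lle1$ matrices. These contribute
\[
\lle N_0q_1^{1/2}\sum_{\substack{m\ll R^2\\m\ne0,-1}}(m,q_1)^{1/2}(m+1,q_1)^{1/2}\lle N_0q^{1/2}R^2.
\]
For $R\le q^{1/2}$ the total is $\lle RN_0N\ll Rh^3q$.
\end{proof}

\begin{lem}\label{W lem}
The vector $W$ is $(q^{1/2-\theta'},H^2)$-bounded.
\end{lem}

\begin{proof}
Two primitive columns agree in $\PP$ exactly when $N$ divides their determinant. Hence
\[
\langle\pi(K)W,W\rangle=\sum_{M'\in\Gamma\backslash\mathcal M}\ \sum_{M\in\mathcal M}\omega(\det M)\overline{\omega(\det M')}K_2(\beta^{-1}\tilde M'^{-1}\tilde M\beta),
\]
subject to the condition that $N$ divides the upper right entry of $\mathrm{adj}(M')M$.

Remove the primitivity conditions by M\"obius inversion, writing $M=M_1\sm100e$ and $M'=M_1'\sm100{e'}$. Fix $m=\det M_1$ and $m'=\det M_1'$. An integer matrix $A$ of determinant $mm'$ arises as $\mathrm{adj}(M_1')M_1$ once for each lattice of index $m'$ containing $A\Z^2$. The number of such lattices is the sum of all $v$ dividing $m$, $m'$ and $A$; this is the multiplication law for Hecke operators. Write
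\[
m=vs,\qquad m'=vs',\qquad\varrho=(N,ee'v),\qquad L=N/\varrho.
\]
The divisibility condition says that $A=v\sm a{Lb}cd$. Therefore
\begin{equation}\label{W sum}
\langle\pi(K)W,W\rangle=\sum_{e,e',v\ll H}\mu(e)\mu(e')\,v\sum_{ad-Lbc=ss'}\Psi(a,d,b,c,s,s'),
\end{equation}
where
\[
\Psi=\omega(evs)\overline{\omega(e'vs')}\,K_2\bigg(\frac1{\sqrt{ee'ss'}}\begin{pmatrix}e'a&ee'Lb/J\\Jc&ed\end{pmatrix}\bigg).
\]

We apply Proposition \ref{count prop} with
\[
S_1=\frac H{ev},\quad S_2=\frac H{e'v},\quad A_1=RS_2,\quad A_2=RS_1,\quad B_1=\frac{RHJ}{ee'vL},\quad B_2=\frac{RH}{Jv}.
\]
The sum is empty unless $S_1,S_2\gg1$. By \eqref{ranges} we have $H^2\lle N$, so $S_1S_2\lle L$. Also
\[
B_1\lle\frac{R\varrho}{ee'v}\le R,\qquad B_2\lle R,\qquad\frac{A_i}L\lle R\varrho.
\]
Thus $\Sigma_0\lle R\varrho S_1S_2$. In the case $R=1$, the first bound of the proposition shows that the inner sum in \eqref{W sum} is $\lle\varrho S_1S_2$.

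Now let $R=q^{1/2-\theta'}$. For fixed $s,s'$, the integral over $a,b,c$ occurring in $\iint I$ is a multiple of $\int_GK_2=0$. So \eqref{count} applies. We have
\[
\Delta=\Big(1+\frac{B_1e'}{Re}\Big)\Big(1+\frac{B_1e}{Re'}\Big)\Big(1+\frac{B_2}R\Big)^2\lle\varrho
\]
and
\[
L^{1/2+\theta'}B_1B_2=R^2S_1S_2L^{\theta'-1/2}\le R\varrho^{1/2}S_1S_2.
\]
In both cases the inner sum is $\lle R\varrho S_1S_2$. Hence \eqref{W sum} is
\[
\lle RH^2\sum_{e,e',v\ll H}\frac{(N,ee'v)}{ee'v}\lle RH^2.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{twist thm}.

\section{The second moment of $Z_\K$ for quadratic extensions}\label{Z sec}

\subsection{The setup}
We first check that the terms of $Q_\K(T)$ cannot cancel.

\begin{lem}\label{Q lem}
If $q\le T^{1-\delta}$ and $T$ is large, then $Q_\K(T)\gg_\delta(\log T+|\lambda_0|)^2$.
\end{lem}

\begin{proof}
Let $\Lambda=\sum_\rho\Re\,(1-\rho)^{-1}$, summed over the non-trivial zeros of $L(s,\chi)$. Every term is positive. The Hadamard product gives
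\begin{align*}
\lambda_0&=-\tfrac12\log q+\Lambda+O(1),\\
\lambda_1&=-\Re\sum_\rho(1-\rho)^{-2}+O(1)\ge-\Lambda^2-O(1).
\end{align*}
Hence
\[
Q_\K(T)\ge\big(\tfrac\delta2\log T+2\Lambda\big)\big(\tfrac12\log T+2\Lambda\big)-2\Lambda^2-O(1)\gg_\delta(\log T+\Lambda)^2.\qedhere
\]
\end{proof}

It is enough to prove Theorem \ref{Z thm} along an arbitrary admissible sequence of triples $(T,X,\K)$. Passing to a subsequence, we may assume that either $q\to\infty$ or $\K$ is fixed. In the first case the largest prime factor $p_0$ of $q$ tends to infinity. We then omit $D_{p_0}$ from $D$, which changes $P_\K$ by a factor $1+O(p_0^{-1/2})$.

Take $A,B$ from Lemma \ref{poly lem} with $k=-1$ and $\eta=\delta/30$. For $\mathcal A\in\{1,A,B\}$ put
\begin{align*}
\mathcal G_{\mathcal A}(u,v)&=\E\Big(|\mathcal A(z)|^2\prod_{p\le X}\mathcal E_p(u,v)\Big),\\
\mathcal H_t(u,v)&=4uv\Big(\frac t{2\pi}\Big)^u\Big(\frac{qt}{2\pi}\Big)^v\frac{\mathcal D_{1,1}(u,v)}{\mathcal G_1(u,v)}.
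\end{align*}
Let $w\ge0$ be as in Theorem \ref{twist thm}. We claim that
\begin{equation}\label{mean}
\frac1T\int|\zeta_\K(\tfrac12+it)\mathcal A(t)|^2w\Big(\frac tT\Big)dt=\frac1T\int[uv]\{\mathcal H_t\mathcal G_{\mathcal A}\}\,w\Big(\frac tT\Big)dt+\mathcal R,
\end{equation}
where $\mathcal R=o(C_\K(X)Q_\K(T)/\log^2X)$.

If $q\to\infty$, expand $|\mathcal A|^2$. No twist is divisible by $p_0$, so Theorem \ref{twist thm} applies, and \eqref{euler} gives the main term of \eqref{mean}. Since $q\le T^{\kappa-\delta}$,
\[
\mathcal R\ll\|\mathcal A\|_*^2T^{4\eta-\delta/3+\epsilon}\ll T^{-\eta}.
\]
This suffices by Lemma \ref{Q lem}, because $C_\K(X)=T^{o(1)}$ by Siegel's theorem.

If $\K$ is fixed, we use instead the twisted moment of \cite{H2}, restated as \cite[Theorem 4]{H1}. Take the shifts there to be $(u,v,u,v)$ and let $u,v\to0$. The first four main terms combine to give the main term of Theorem \ref{twist thm}, and the other two are regular at zero. So for coprime $h_1,h_2$ with $h\le T^{2/11-\epsilon}$, the formula of Theorem \ref{twist thm} holds with error
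\[
O_\K\big(Td(h)^{O(1)}h^{-1/2}+T^{3/4+\epsilon}h^{7/8+\epsilon}\big).
\]
The second term contributes $o(1)$ to $\mathcal R$. If $c_m$ are the coefficients of $\mathcal A$, the first contributes
\[
\ll\sum_{h_1,h_2}|c_{h_1}c_{h_2}|\,d(h_1h_2)^{O(1)}\frac{(h_1,h_2)}{h_1h_2}.
\]
For $\mathcal A=1$ or $A$, the $c_m$ are bounded by $d(m)$ and supported on $X$-smooth numbers. The sum is then $\ll(\log X)^{O(1)}\ll(\log\log T)^{O(1)}$. For $\mathcal A=B$, the inequality $2|c_{h_1}c_{h_2}|\le|c_{h_1}|^2+|c_{h_2}|^2$ bounds it by $T^{o(1)}\E|B(z)|^2=o(1)$. This proves the claim.

\subsection{Evaluating the main term}
We work on the polydisc $|u|,|v|\le1/\log T$. There
\[
\mathcal H_t\ll T^{o(1)},\qquad\E\prod_{p\le X}|\mathcal E_p|^2\ll(\log X)^{O(1)}.
\]
By Lemma \ref{poly lem}(iii) and Cauchy--Schwarz, $\mathcal G_B\ll T^{-\eta/5}$. So for $\mathcal A=B$ the main term of \eqref{mean} may be absorbed into $\mathcal R$. In the same way,
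\[
\mathcal G_A=\prod_{p\le X}\E e^{\xi_p}+o(1),\qquad\xi_p=\log\mathcal E_p(u,v)-2\Re D_p(z).
\]
Each $\xi_p$ has mean zero, and $\log\mathcal E_p(0,0)=2\Re D_p^*(z)$. By \eqref{tail},
\[
\xi_p\ll\frac{\log p}{\sqrt p\log T}+\min(p^{-1},X^{-1/2}),
\]
except that at an omitted prime we have only $\xi_{p_0}\ll p_0^{-1/2}$. The squares of these bounds sum to $o(1)$. Therefore $\mathcal G_A=1+o(1)$.

The sum of $(\log p)/p$ over the primes with $p\le X$ or $p\mid q$ is $o(\log T)$. So \eqref{D11} and Mertens' theorem give $\mathcal G_1(u,v)=(1+o(1))\mathcal G_1(0,0)$ and
\[
\mathcal H_t(u,v)=(1+o(1))\frac{C_\K(X)}{(e^\gamma\log X)^2}\,\Xi(u,v),
\]
where
\[
\Xi(u,v)=T^u(qT)^v\frac{L(1+u+v,\chi)^2}{L(1,\chi)^2}.
\]
All the factors $1+o(1)$ here are holomorphic on the polydisc. We have $[uv]\Xi=Q_\K(T)$, and the linear coefficients of $\Xi$ are $\ll\log T+|\lambda_0|$. By Cauchy's estimates and Lemma \ref{Q lem},
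\[
[uv]\{(1+o(1))\Xi\}=(1+o(1))Q_\K(T)+o\big((\log T+|\lambda_0|)^2\big)\sim Q_\K(T).
\]

Write $\mathcal Z$ for the right side of \eqref{Z asymp}. Combining \eqref{mean} with Lemma \ref{poly lem}(ii) and \eqref{hybrid}, we have shown that
\begin{align*}
\frac1T\int|Z_\K(\tfrac12+it,X)|^2w\Big(\frac tT\Big)dt&=\Big(\int w+o(1)\Big)\mathcal Z,\\
\frac1T\int|\zeta_\K(\tfrac12+it)|^2w\Big(\frac tT\Big)dt&=\Big(\int w+o(1)\Big)\mathcal G_1(0,0)\mathcal Z.
\end{align*}
Approximating the indicator function of $[1,2]$ from above and below gives \eqref{Z asymp} and $I_1(T)\sim\mathcal G_1(0,0)\mathcal Z$. Now $\mathcal G_1(0,0)$ is the right side of \eqref{P asymp} with $k=1$, so this is the splitting conjecture. Finally, by \eqref{D11},
\[
\mathcal G_1(0,0)\mathcal H_t(0,0)=\frac6{\pi^2}L(1,\chi)^2\prod_{p\mid q}\Big(1+\frac1p\Big)^{-1}.
\]
This gives \eqref{I asymp} and proves Theorem \ref{Z thm}.

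\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{OAI}, $\log L(s,\chi)$ is holomorphic in $|s-2|<9/8$. Its real part there is at most $O(\log q)$, and it is bounded on $|s-2|\le1/2$. The Borel--Carath\'eodory and three circles theorems give $\log L(s,\chi)\ll(\log q)^{1-c_0}$ on $|s-2|\le21/20$, for an absolute $c_0>0$. Hence $\lambda_0,\lambda_1=o(\log T)$, and $Q_\K(T)\sim\log T\cdot\log qT$.
\end{proof}

\end{document}
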